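\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F_2}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Fulkerson covers from a two-terminal compatibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Berge--Fulkerson conjecture asks for six perfect matchings that cover every edge of a bridgeless cubic graph exactly twice. We prove a compatibility theorem for open trails with prescribed initial colours, and use it to extend pairs of perfect matchings to such covers. Suppose that the symmetric difference of two perfect matchings is a circuit, and that the edges in neither matching form paths, exactly two of which have even length. We show that the number of covers containing both matchings is odd if and only if these two paths cross. The circuit may have any length, and the odd paths may be arranged in any way. In particular, a cubic graph with an edge $uv$ has a cover whenever $G-u-v$ has a Hamilton circuit on which the neighbours of $u$ and of $v$ alternate. The conjecture itself remains open.
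\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and may have parallel edges. A \emph{circuit} is a connected $2$-regular graph. A path or circuit is \emph{even} or \emph{odd} according to its number of edges. A \emph{Fulkerson cover} of a cubic graph is a multiset of six perfect matchings in which every edge occurs exactly twice.

Let $M$ and $N$ be perfect matchings of a cubic graph $G$, and put
\[
  Z=M\mathbin{\triangle}N,\qquad L=E(G)\setminus(M\cup N).
\]
The set $Z$ is a disjoint union of even circuits. A vertex on $Z$ meets one edge of $L$, and every other vertex meets two. So $L$ splits into circuits and into paths with both ends on $Z$. We call these paths \emph{links}. A \emph{cluster} is a component of the subgraph formed by $Z$ and the links.

Two links $S$ and $T$ of a cluster \emph{alternate} in either of the following cases:
\begin{enumerate}
\item the cluster contains just one circuit of $Z$, and on it the ends of $S$ separate the ends of $T$ (we then also say that $S$ and $T$ \emph{cross});
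\item the cluster contains just two circuits of $Z$, and each carries one end of $S$ and one end of $T$.
\end{enumerate}

Our main results are the following.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be perfect matchings of a cubic graph $G$ such that $L$ contains no odd circuit. Suppose that every cluster has either no even link, or exactly two even links, which alternate. Then $G$ has a Fulkerson cover containing $M$ and $N$.
\end{thm}

\begin{thm}\label{thm:parity}
Suppose that $Z$ is a single circuit, that $L$ contains no circuit, and that exactly two links are even. Then the number of Fulkerson covers containing $M$ and $N$ is odd if and only if the two even links cross.
\end{thm}

The conjecture that every bridgeless cubic graph has a Fulkerson cover is due to Berge and Fulkerson \cite{Fulkerson}. It has not followed from the proof of the cycle double cover conjecture \cite{Oum}, and the stronger Petersen colouring conjecture is now known to be false \cite{Putman}. A smallest counterexample would be cyclically $5$-edge-connected \cite{MM}.

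The closest earlier results we know rest on the criterion of Hao, Niu, Wang, Zhang and Zhang \cite{HNWZZ}. They treat graphs in which the odd circuits of a $2$-factor are linked by short alternating circuits: of length eight in \cite{HZZ}, and of length at most twelve, for permutation graphs, in \cite{LHZZ}. H\"aggkvist \cite{Haggkvist} singled out the hypohamiltonian case, and Chen and Fan \cite{ChenFan} settled it for certain constructions. In Theorem~\ref{thm:main} the alternating circuit may have any length, and nothing is assumed about the positions of the odd links.

The method comes from Ulyanov's paper \cite{Ulyanov} proving Sabidussi's compatibility conjecture. From it we take the colours in $\F^2$, the difference labels and the use of a Chevalley--Warning count. A parity lemma of the same kind was proved earlier by Petrov \cite{Petrov}. The count in \cite{Ulyanov} needs a closed tour, which makes the interactions symmetric and one equation redundant. Our trails are open and start with prescribed colours, so neither property is available. We first show that the prescribed colours do not affect the parity of the count, and then evaluate the count with an involution. One even link acts as a source of four distinct colours. The condition at the other then holds automatically.

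\subsection{Scope}
We do not prove the Berge--Fulkerson conjecture. Nor do we prove it for all permutation graphs or all hypohamiltonian graphs: Section~\ref{sec:consequences} needs an ordering hypothesis in both cases. Theorem~\ref{thm:parity} shows that the plain parity count gives no cover when the two even links do not cross.

\subsection{Statement of AI use}
The proofs and text of this paper were produced by an AI model. They use no computer calculation and have not been formally verified.

\section{From Fulkerson covers to pairs of colours}

Fix $G$, $M$ and $N$. The four matchings still to be found will be indexed by $\F^2$. Given a colouring $\chi:Z\to\F^2$ and a vertex $v$ on $Z$, let $P(v)$ be the set of colours on the two edges of $Z$ at $v$. Call $\chi$ \emph{admissible} if
\begin{enumerate}
\item $|P(v)|=2$ for every vertex $v$ on $Z$;
\item $P(u)=P(v)$ whenever $u$ and $v$ are the ends of an odd link;
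\item $P(u)\cap P(v)=\varnothing$ whenever $u$ and $v$ are the ends of an even link.
\end{enumerate}

\begin{lem}\label{lem:criterion}
If $L$ has no odd circuit, then every admissible colouring gives perfect matchings $(M_z)_{z\in\F^2}$ that form a Fulkerson cover together with $M$ and $N$. If $L$ has no circuit at all, this is a bijection between admissible colourings and such families $(M_z)$.
\end{lem}

\begin{proof}
We give each edge of $L$ a set of two colours. Walk along a link from its end $u$ to its end $v$, and assign alternately $\F^2\setminus P(u)$ and $P(u)$, starting with the former. By conditions 2 and 3, the last edge receives $\F^2\setminus P(v)$. Around each circuit of $L$, which is even, assign any two complementary pairs alternately.

Let $M_z$ consist of the edges of $Z$ coloured $z$ and the edges of $L$ whose set contains $z$. Every colour occurs exactly once at every vertex, so $M_z$ is a perfect matching. An edge of $M\cap N$, of $Z$ or of $L$ lies in respectively two, one or none of $M,N$, and in respectively none, one or two of the $M_z$. So we have a Fulkerson cover.

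Conversely, take a family $(M_z)$ completing $M$ and $N$ to a cover. It gives each edge of $Z$ one colour, each edge of $L$ two colours, and each edge of $M\cap N$ none. Since every colour occurs once at each vertex, the sets along each link alternate exactly as above. Hence the colouring of $Z$ is admissible, and it determines the family when $L$ has no circuit.
\end{proof}

Conditions 1 and 2 are those of a compatible four-colouring at a vertex of degree four, the vertex being a contracted odd link. Condition 3 is new. We deal with it by cutting $Z$ open at the ends of the even links.

\section{Difference labels on open strands}

A \emph{strand system} consists of vertex-disjoint directed paths $R_1,\dots,R_k$, each with at least one edge, and a partition of all their inner vertices into pairs, called \emph{couples}. The two vertices of a couple may lie on the same path. A colouring of the edges by $\F^2$ is \emph{matched} if the two edges at each inner vertex have different colours, and the two vertices of each couple see the same two colours.

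Each path has a \emph{first colour} and a \emph{last colour}, those of its first and last edges. Together these are the $2k$ \emph{end colours}.

\begin{lem}[Conservation]\label{lem:conservation}
In a matched colouring, every colour occurs an even number of times among the end colours.
\end{lem}

\begin{proof}
The edges of a given colour have an even number of ends in total. Each couple accounts for zero or two of them. The others are counted by the end colours.
\end{proof}

Let $W$ be the set of couples. In a matched colouring, the two colours seen at a couple $w$ have a nonzero sum $y_w\in\F^2$, its \emph{difference label}.

Conversely, choose first colours $c_1,\dots,c_k$ and arbitrary labels $y=(y_w)_{w\in W}$ in $\F^2$. Colour each path by starting with $c_i$ and adding $y_w$ whenever a vertex of the couple $w$ is passed. Every matched colouring arises in this way from exactly one choice of $c$ and $y$.

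Let $u_w$ be the sum of the colours of the two edges entering the vertices of $w$. Then
\begin{equation}\label{eq:u}
  u_w=\sum_{i=1}^k a_{wi}\,c_i+\sum_{w'\in W}h_{ww'}\,y_{w'},
\end{equation}
with scalars $a_{wi},h_{ww'}\in\F$ that depend only on the strand system. The matrix $(h_{ww'})$ need not be symmetric. For $x=(x_1,x_2)$ and $x'=(x_1',x_2')$ in $\F^2$, put
\[
  \nu(x)=x_1+x_2+x_1x_2,\qquad \pair{x}{x'}=x_1x_2'+x_2x_1'.
\]
Thus $\nu(x)=1$ exactly when $x\ne0$.

\begin{lem}\label{lem:indicator}
The colouring given by $c$ and $y$ is matched if and only if
\begin{equation}\label{eq:phi}
  \phi_w:=\nu(y_w)+\pair{y_w}{u_w}
\end{equation}
equals $1$ for every $w\in W$.
\end{lem}

\begin{proof}
If $x$ and $x'$ are the colours entering the vertices of $w$, these vertices see $\{x,x+y_w\}$ and $\{x',x'+y_w\}$. When $y_w=0$, the requirement at $w$ fails and $\phi_w=0$. When $y_w\neq0$, the two sets agree exactly when $u_w=x+x'$ lies in $\{0,y_w\}$. This is equivalent to $\pair{y_w}{u_w}=0$, and hence to $\phi_w=1$.
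\end{proof}

Each couple therefore contributes two scalar variables and one polynomial of degree at most two.

\section{Counting modulo two}

The next lemma is the computation behind the Chevalley--Warning theorem \cite{Chevalley,Warning}. We need the boundary case, in which the sum of the degrees may equal the number of variables.

\begin{lem}\label{lem:top}
Let $f_1,\dots,f_n$ be polynomials over $\F$ of degree at most two in $2n$ variables. The parity of the number of points at which they all equal $1$ depends only on their homogeneous parts of degree two.
\end{lem}

\begin{proof}
The parity is the sum of $f_1\cdots f_n$ over $\F^{2n}$. The sum of a monomial is nonzero exactly when every variable occurs in it. In degree at most $2n$, the only such monomial is the product of all the variables. Its coefficient in $f_1\cdots f_n$ involves only the parts of degree two.
\end{proof}

\begin{thm}[Two-terminal compatibility]\label{thm:strands}
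In any strand system, and for any prescribed first colours, the number of matched colourings is odd.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:indicator}, we are counting the points $y\in(\F^2)^W$ at which every $\phi_w$ equals $1$. By \eqref{eq:u} and \eqref{eq:phi}, the first colours affect only the linear terms of $\phi_w$. Lemma~\ref{lem:top} therefore lets us assume that $c_1=\dots=c_k=0$.

Let $\iota$ exchange the two coordinates of $\F^2$. It is linear, and it preserves both $\nu$ and $\pair{\cdot}{\cdot}$. The coefficients in \eqref{eq:u} are scalars, so applying $\iota$ to every $y_w$ also applies it to every $u_w$. This gives an involution on the set of solutions.

In a fixed solution each $y_w$ is nonzero and fixed by $\iota$, so $y_w=(1,1)$ for all $w$. This point is indeed a solution, since every $u_w$ then lies in $\{0,(1,1)\}$. The involution thus has exactly one fixed point, and the number of solutions is odd.
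\end{proof}

\section{Completing the cover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:criterion} it suffices to find an admissible colouring, and we may treat each cluster separately. In a cluster with no even link, use the same two colours alternately around every circuit of $Z$. This is possible because those circuits are even.

Now take a cluster with two alternating even links $S$ and $T$. Split each of their four ends into two vertices, one for each incident edge of $Z$. In both cases of the definition of alternation, this cuts the circuits of $Z$ in the cluster into exactly four paths, each joining an end of $S$ to an end of $T$. Direct them from $S$ to $T$. Their inner vertices are the ends of the odd links of the cluster, and we take the two ends of each odd link as a couple.

Prescribe four distinct first colours. Theorem~\ref{thm:strands} provides a matched colouring, and by Lemma~\ref{lem:conservation} its four last colours are also distinct. The two ends of $S$ therefore see disjoint pairs of colours, and so do the two ends of $T$. The remaining conditions for admissibility say precisely that the colouring is matched.
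\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $S$ and $T$ be the even links, and cut $Z$ at their ends as above. An admissible colouring puts four distinct colours on the four edge-ends of $Z$ at the ends of $S$. Fixing these colours fixes the indexing of the matchings $M_z$. By Lemma~\ref{lem:criterion}, the covers containing $M$ and $N$ thus correspond bijectively to the admissible colourings with four fixed distinct colours at $S$. By Lemma~\ref{lem:conservation}, these are exactly the matched colourings with those colours at $S$. If $S$ and $T$ cross, their number is odd by Theorem~\ref{thm:strands}.

Suppose that they do not cross. Then one path $R_1$ runs from $S$ to $S$, two paths $R_2,R_3$ run from $S$ to $T$, and one path $R_4$ runs from $T$ to $T$. The first colours $c_1,c_2,c_3$ are prescribed, as is the last colour $c_0$ of $R_1$. The first colour $\xi$ of $R_4$ is a new variable.

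The last colour of $R_1$ is $c_1+\ell(y)$, where $\ell(y)$ is a sum of difference labels. We must count the points $(y,\xi)$ at which all the polynomials
\[
  \phi_w\quad(w\in W),\qquad 1+\nu\bigl(c_0+c_1+\ell(y)\bigr)
\]
equal $1$. These are $|W|+1$ polynomials of degree at most two in $2|W|+2$ variables, and their parts of degree two do not involve $c_0,\dots,c_3$. By Lemma~\ref{lem:top} we may set those four colours to zero.

Applying $\iota$ to $\xi$ and to every $y_w$ is now an involution on the solutions. A fixed solution has $y_w=(1,1)$ for all $w$ and $\xi\in\{0,(1,1)\}$. Both of these points satisfy $\phi_w=1$ for every $w$, and the last polynomial does not depend on $\xi$. So there are zero or two fixed solutions, and the count is even.
\end{proof}

\section{Consequences for nearly Hamiltonian graphs}\label{sec:consequences}

We give two conditions that imply the hypothesis of Theorem~\ref{thm:main} and do not mention perfect matchings.

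\begin{cor}\label{cor:edge}
Let $uv$ be an edge of a cubic graph $G$. Let $a,b$ be the other neighbours of $u$ and $c,d$ those of $v$, and assume that these four vertices are distinct. Suppose that $G-u-v$ has a $2$-factor $F$ with only even circuits, such that either
\begin{enumerate}
\item one circuit of $F$ contains $a,c,b,d$ in this cyclic order, or
\item one circuit of $F$ contains $a$ and $c$, and another contains $b$ and $d$.
\end{enumerate}
Then $G$ has a Fulkerson cover.
\end{cor}

\begin{proof}
Let $Z$ be the union of the circuits of $F$ through $a,b,c,d$. Put $uv$ in both $M$ and $N$, and put the edges of $Z$ alternately in $M$ and $N$. On the remaining circuits of $F$, give $M$ and $N$ the same perfect matching. Let $F'$ be the set of the other edges of those circuits.

The edges of $G-u-v$ outside $F$ form a matching $K$, which covers every vertex of $G-u-v$ except $a,b,c,d$. The set $L$ consists of the paths $aub$ and $cvd$ together with $K\cup F'$. Every vertex that meets $F'$ also meets $K$. So each component of $K\cup F'$ is an even circuit, or an alternating path that begins and ends in $K$ and is therefore odd. The only even links are $aub$ and $cvd$, and they alternate. Theorem~\ref{thm:main} applies.
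\end{proof}

The Petersen graph is an instance of the first case, with $F$ a circuit of length eight.

\begin{cor}\label{cor:ear}
Let $Z$ be a circuit of a cubic graph $G$. Let $A=a_0a_1\cdots a_k$, with $k\ge3$, be a path whose ends lie on $Z$ and whose inner vertices are exactly the vertices outside $Z$. Suppose that $k$ is odd, and that the edges outside $A$ at $a_1$ and $a_{k-1}$ lead to vertices $p$ and $q$ of $Z$, respectively. If $\{a_0,p\}$ separates $\{a_k,q\}$ on $Z$, then $G$ has a Fulkerson cover.
\end{cor}

\begin{proof}
Both $|V(G)|$ and $k-1$ are even, so $Z$ is even. Put its edges alternately in $M$ and $N$, and put $a_1a_2,a_3a_4,\dots,a_{k-2}a_{k-1}$ in both. Let $F'$ be the set of the remaining edges of $A$.

The edges outside $Z\cup A$ form a matching $K$ that covers every vertex except $a_0$ and $a_k$, and $L=K\cup F'$. Hence every circuit of $L$ is even. The links at $a_0$ and $a_k$ are $a_0a_1p$ and $a_ka_{k-1}q$. Every other link begins and ends in $K$, and so is odd. The two even links cross, and Theorem~\ref{thm:main} applies.
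\end{proof}

We spell out Corollary~\ref{cor:ear} for the two classes mentioned in the introduction.

\medskip\noindent\textbf{Permutation graphs.}
Suppose that $G$ has a $2$-factor made of two chordless circuits $C$ and $C'$. If they are even, then $G$ is $3$-edge-colourable, and taking each colour class twice gives a cover. So let them be odd.

Choose an edge $xy$ of $C$, and let $x',y'$ be the neighbours of $x,y$ on $C'$. Let $A$ be the odd path from $x'$ to $y'$ in $C'$, and let $B$ be the even one. The circuit
\[
  Z=(C-xy)\cup\{xx',yy'\}\cup B
\]
contains every vertex except the inner vertices of $A$. If $A$ is a single edge, then $G$ is Hamiltonian and hence $3$-edge-colourable. Otherwise the vertices $p$ and $q$ of Corollary~\ref{cor:ear} lie on $C$.

It follows that $G$ has a Fulkerson cover if, for at least one edge $xy$ of either circuit, the path $C-xy$ from $x$ to $y$ reaches $q$ before $p$. This condition involves only four edges of the matching between $C$ and $C'$.

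\medskip\noindent\textbf{Hypohamiltonian graphs.}
Suppose only that $G-v$ has a Hamilton circuit $C$, for some vertex $v$. Let $x,y$ be two neighbours of $v$ that are not adjacent on $C$, and let $A$ be the odd path from $x$ to $y$ in $C$. Let $B$ be the other path from $x$ to $y$ in $C$, and put $Z=B\cup\{xv,vy\}$. Then $G$ has a Fulkerson cover whenever the vertices $p$ and $q$ of Corollary~\ref{cor:ear} lie on $B$ in the order $x,q,p,y$. In a hypohamiltonian graph it is enough that this happens for one choice of $v$, $C$, $x$ and $y$.

\begin{thebibliography}{99}

\bibitem{ChenFan} F.~Chen and G.~Fan, Fulkerson-covers of hypohamiltonian graphs, \emph{Discrete Applied Mathematics} (2015).

\bibitem{Chevalley} C.~Chevalley, D\'emonstration d'une hypoth\`ese de M.~Artin, \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935).

\bibitem{Fulkerson} D.~R.~Fulkerson, Blocking and anti-blocking pairs of polyhedra, \emph{Mathematical Programming} 1 (1971).

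\bibitem{Haggkvist} R.~H\"aggkvist, Problem 443: Special case of the Fulkerson conjecture, \emph{Discrete Mathematics} (2007).

\bibitem{HNWZZ} R.~Hao, J.~Niu, X.~Wang, C.-Q.~Zhang and T.~Zhang, A note on Berge--Fulkerson coloring, \emph{Discrete Mathematics} (2009).

\bibitem{HZZ} R.-X.~Hao, C.-Q.~Zhang and T.~Zheng, Berge--Fulkerson coloring for $C_{(8)}$-linked graphs, \emph{Journal of Graph Theory} (2018).

\bibitem{LHZZ} S.~Liu, R.-X.~Hao, C.-Q.~Zhang and Z.~Zhang, Berge--Fulkerson coloring for $C_{(12)}$-linked permutation graphs, \emph{Journal of Graph Theory} (2021).

\bibitem{MM} E.~M\'a\v{c}ajov\'a and G.~Mazzuoccolo, Reduction of the Berge--Fulkerson conjecture to cyclically 5-edge-connected snarks, \emph{Proc. Amer. Math. Soc.} (2020).

\bibitem{Oum} S.~Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition, arXiv:2607.16356 (2026).

\bibitem{Petrov} F.~Petrov, General parity result and cycle-plus-triangles graphs, \emph{Journal of Graph Theory} (2017).

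\bibitem{Putman} B.~Putman, A 112-vertex counterexample to the Petersen coloring conjecture, arXiv:2608.10012 (2026).

\bibitem{Ulyanov} N.~Ulyanov, Graph Puzzles III.1: A proof of Sabidussi's compatibility conjecture with 4 colours, arXiv:2607.13225 (2026).

\bibitem{Warning} E.~Warning, Bemerkung zur vorstehenden Arbeit von Herrn Chevalley, \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935).

\end{thebibliography}

\end{document}
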